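\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\dg}[2]{\langle #1,#2\rangle}

\title{From quadrirational maps \\ to Riccati and Painlev\'e recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quadrirational maps placed on all cells of a square lattice define, when the monodromy is trivial, two compatible non-autonomous recurrences of order two. These had been studied for eight normal forms of Yang-Baxter maps. We allow arbitrary maps of subclass [2:2], changing from cell to cell, and prove that there are three possibilities. Either the degrees are bounded in one direction, or a first integral of degree at most 8 makes the system homographic, or the system is of Painlev\'e type, with anticanonical degree at most 6. Both bounds are attained, and the first case contains every birational recurrence of order two.
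\end{abstract}

\section{Introduction}

Several classifications organise the theory of discrete integrable systems. For lattice equations there are the lists of quad equations~\cite{ABS03} and of quadrirational Yang-Baxter maps~\cite{ABS04,PSTV}. For recurrences of order two there are Sakai's list of discrete Painlev\'e equations~\cite{Sa} and the classification of autonomous birational maps by degree growth~\cite{Gi,DF}. Mase~\cite{Ma} extended the latter to non-autonomous maps, assuming a space of initial conditions with a constant action on its Picard lattice. Atkinson and Yamada~\cite{At,AY} related the Coxeter groups of the quadrirational maps to those of the Painlev\'e equations.

Grammaticos, Ramani and Viallet~\cite{GRV} found a direct passage from Yang-Baxter maps to recurrences. They put the variables on the vertices of a square lattice and imposed a Yang-Baxter map on every cell. For each of eight normal forms, with only its parameters varying over the lattice, they solved the compatibility conditions. The resulting recurrences were periodic, explicitly solvable or linearisable.

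We treat this problem with no normal form imposed: each cell carries its own quadrirational map of subclass [2:2], in its own coordinates. We first show (section~\ref{class}) that compatibility alone forces integrability as soon as the degrees are unbounded in both directions. The system is then of Riccati or of Painlev\'e type. No genericity, singularity confinement or space of initial conditions is assumed. We then construct systems of each type (section~\ref{real}). They include discrete Painlev\'e equations and recurrences of positive entropy, neither of which occurs in~\cite{GRV}, and they show that our bounds are sharp.

\section{The setting}

A variable $x_{m,n}$ sits at each vertex of $\Z^2$. On the cell $(m,n)$ we write, as in~\cite{GRV},
\[
x=x_{m,n},\qquad y=x_{m,n+1},\qquad v=x_{m+1,n},\qquad u=x_{m+1,n+1}.
\]
The cell carries a birational map $(x,y)\mapsto(u,v)$, where $u$ has degrees $(1,2)$ and $v$ has degrees $(2,1)$ in $(x,y)$. These are the quadrirational maps of subclass [2:2]. By~\cite{ABS04}, each is one of the five maps $F_{\rm I},\dots,F_{\rm V}$, up to independent homographies on the four variables. The maps of the $H$ family~\cite{PSTV} also belong to this subclass.

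The variables on any edge of a cell determine the other two. If the monodromy around each vertex is trivial, every $x_{m,n}$ is thus an element of the field $\cK=\C(x_{0,0},x_{0,1})$.

For non-constant $f,g\in\cK$, let $\dg{f}{g}=[\cK:\C(f,g)]$ if $f$ and $g$ are algebraically independent, and $\dg{f}{g}=0$ otherwise. If $\dg{x}{y}=1$, any $f$ is a rational function of $x$ and $y$, and $\dg{f}{x}$ is its degree in $y$. A compatible system is therefore the same thing as an array $x_{m,n}\in\cK$ such that
\begin{equation}\label{net}
\dg{\cdot}{\cdot}=1\ \text{on every edge},\qquad \dg{\cdot}{\cdot}=2\ \text{on both diagonals of every cell}.
\end{equation}
We call such an array a {\em net}. It is {\em bounded in the $n$ direction} if the degrees $\dg{x_{0,0}}{x_{0,n}}$, $n\in\Z$, are bounded, and similarly for $m$.

Since no single surface need resolve all the $x_{m,n}$, we use the Picard-Manin space~\cite{Man,Ca,BFJ}. A {\em model} is a smooth projective surface with function field $\cK$, and $\cZ$ is the direct limit of the Picard groups of all models. For any model $X$ there is an orthogonal decomposition
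\[
\cZ=\Pic X\oplus\bigoplus_p\Z E_p,\qquad E_p^2=-1,
\]
where $p$ runs over the points of $X$ and all infinitely near points. The anticanonical degree, $\omega(c)=-K_X\cdot c$ for $c\in\Pic X$, is a well defined linear form on $\cZ$, and $\omega(E_p)=1$. Allowing real square-summable coefficients gives a Hilbert space $\bar\cZ$, on which the intersection form is continuous and has signature $(1,\infty)$. We use two standard facts.

\begin{itemize}
\item {\em Hodge index theorem.} Two non-zero orthogonal classes with non-negative squares are proportional and have square zero.
\item {\em Riemann-Roch.} For $c\in\Pic X$ one has $h^0(c)+h^0(K_X-c)\ge 1+\frac12(c^2+\omega(c))$. The second term vanishes if $c$ is nef, that is, non-negative on every curve.
\end{itemize}
On a negative semi-definite subspace we write $\|c\|=\sqrt{-c^2}$.

Let $e_{m,n}\in\cZ$ be the class of a fibre of $x_{m,n}$, on a model where this function is a morphism to $\PP^1$. It is nef, and the fibres are rational by Eq.~(\ref{net}), so
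\[
e_{m,n}^2=0,\qquad \omega(e_{m,n})=2,\qquad e_{m,n}\cdot e_{m',n'}=\dg{x_{m,n}}{x_{m',n'}}.
\]
With respect to any model $X$ we may write
\begin{equation}\label{dec}
e_{m,n}=c_{m,n}-\sum_p\mu_p(m,n)\,E_p,\qquad c_{m,n}\in\Pic X,\quad \mu_p\ge0 .
\end{equation}
The $\mu_p$ are the multiplicities of the base points of $x_{m,n}$ on $X$.

\section{A classification via an invariant class}
\label{class}

In this section we prove the following result.

\medskip\noindent{\bf Theorem.} {\em Every net is of exactly one of the following types.
\begin{itemize}
\item[\rm(B)] It is bounded in at least one direction.
\item[\rm(R)] It is unbounded in both directions and has a first integral
\[
\lambda=\Lambda_{m,n}(x_{m,n},x_{m,n+1})
\]
with rational level curves, where all the $\Lambda_{m,n}$ have the same degree $d\le8$ in each variable. On the level curves both recurrences are homographic. Moreover
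\[
\dg{x_{m,n}}{x_{m+j,n+k}}\le d\,(|j|+|k|).
\]
\item[\rm(P)] It is unbounded in both directions, and there is a generalized Halphen surface $Y$ on which the level curves of all the $x_{m,n}$ have the same anticanonical degree $d$, with $2\le d\le6$. After birational changes of the variables $(x_{m,n},x_{m,n+1})$, of bounded degree, both recurrences lift to isomorphisms between blow-ups of the plane, all isomorphic to $Y$. Moreover
\[
\dg{x_{m,n}}{x_{m+j,n+k}}\le j^2+k^2 .
\]
\end{itemize}}

Type (P) is the setting of Sakai's discrete Painlev\'e equations~\cite{Sa}. It includes their autonomous limits and non-periodic sequences of B\"acklund transformations. The uniform degree bounds are essential in both (R) and (P), since any non-autonomous birational recurrence is trivialised by changes of variables of growing degree.

\subsection{The cell relation}

On a given cell put $c=e_{m,n}+e_{m+1,n+1}-e_{m+1,n}-e_{m,n+1}$. By Eq.~(\ref{net}), $c$ is orthogonal to each of its four terms. So $c^2=0$, and $c$ is orthogonal to $e_{m,n}+e_{m+1,n}$, which has square 2. The Hodge index theorem gives $c=0$. The {\em steps}
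\[
a_m=e_{m+1,n}-e_{m,n},\qquad b_n=e_{m,n+1}-e_{m,n}
\]
thus depend on one index only. They satisfy
\begin{equation}\label{roots}
a_m^2=b_n^2=-2,\qquad \omega(a_m)=\omega(b_n)=0,\qquad e_{m,n}\cdot a_m=e_{m,n}\cdot b_n=1 .
\end{equation}
Comparing $e_{m,n}\cdot a_m=1$ at $n$ and at $n+1$ we get
\begin{equation}\label{orth}
a_m\cdot b_n=0\qquad\text{for all } m,n .
\end{equation}
Since $e\cdot e'=-\frac12(e-e')^2$ for classes of square zero, the degrees of every net separate:
\[
\dg{x_{m,n}}{x_{m',n'}}=\dg{x_{m,0}}{x_{m',0}}+\dg{x_{0,n}}{x_{0,n'}} .
\]

For a step $r$, the reflection $c\mapsto c+(c\cdot r)\,r$ exchanges the classes at the two ends of the corresponding edge. Write $e_n=e_{0,n}$, and let $\tau_n$ be the product of the reflections along the path from $(0,0)$ to $(0,n)$, so that $e_n=\tau_ne_0$. Then
\begin{equation}\label{rn}
r_n=\tau_n^{-1}b_n\qquad\text{satisfies}\qquad r_n^2=-2,\quad e_0\cdot r_n=1 .
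\end{equation}
Modulo the steps nearer to the origin, $r_n$ equals $\pm b_n$. Hence the $r_n$ and the $b_n$ generate the same lattice.

\subsection{The invariant class}
\label{inv}

From now on the net is unbounded in both directions. Let $V$ be the real span of the $b_n$. If $V$ contains a class of positive square, the span of the $a_m$ is negative definite by Eq.~(\ref{orth}). Exchanging the directions if necessary, we may assume that $V$ is negative semi-definite.

Put $D_n=e_0\cdot e_n$, so that $\|e_n-e_0\|^2=2D_n$. On the model $\PP^1\times\PP^1$ with coordinates $x_{0,0}$ and $x_{1,0}$, Eq.~(\ref{dec}) reads
\[
e_n=(D_n+1)\,e_{0,0}+D_n\,e_{1,0}-\sum_p\mu_pE_p,\qquad \sum_p\mu_p^2=2D_n(D_n+1).
\]
Along a subsequence with $D_n\to\infty$, the classes $e_n/D_n$ are bounded in $\bar\cZ$. Passing to a further subsequence, they converge weakly to a class $\varphi$, with $\varphi\cdot e_0=1$.

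The product $e_n\cdot a_m$ does not depend on $n$, so $\varphi\cdot a_m=0$. The Cauchy-Schwarz inequality in $V$ gives $|(e_n-e_0)\cdot b_j|\le2\sqrt{D_n}$, so $\varphi\cdot b_j=0$. Consequently
\[
\varphi\cdot e_{m,n}=1\quad\text{for all } m,n,\qquad\quad \varphi^2=\lim\frac{\varphi\cdot e_n}{D_n}=0 .
\]
As a limit of nef classes, $\varphi$ is non-negative on every curve of every model.

The class $\varphi$ is unique in the following sense. If $\psi^2=0$ and $\psi\cdot e_n$ does not depend on $n$, then $\psi\cdot\varphi=\lim\psi\cdot e_n/D_n=0$, and $\psi$ is proportional to $\varphi$.

\subsection{Integrality}

So far $\varphi$ could involve infinitely many points, with irrational multiplicities. We show that a non-zero multiple of $\varphi$ lies in $\cZ$.

Suppose first that $V$ is not definite. The span of some finite set of steps $b_n$ then has a non-zero radical, which is defined over the rationals. It contains a non-zero integral class of square zero. That class is orthogonal to $\varphi$, hence proportional to it.

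Suppose now that $V$ is negative definite. Let $\Phi$ be the set of classes of square $-2$ in the lattice generated by the $b_n$. It is a simply laced, locally finite root system. By the classification of such systems~\cite[\S8]{LN}, each irreducible component is either finite, or of type $A_I=\{\varepsilon_i-\varepsilon_j\}$, or of type $D_I=\{\pm\varepsilon_i\pm\varepsilon_j\}$. Here $I$ is infinite and the $\varepsilon_i$, $i\in I$, are orthonormal for $\|\cdot\|$.

{\em We claim that $\Phi$ contains infinitely many mutually orthogonal roots $\rho_j$ having the same non-zero product $\theta=e_0\cdot\rho_j$.}

Assume the contrary. The set $S=\{r\in\Phi:\ e_0\cdot r=1\}$ spans $V$, by Eq.~(\ref{rn}). A maximal subset $S_0\subset S$ of mutually orthogonal roots is finite by assumption, and no element of $S$ is orthogonal to all of $S_0$. Each component of $\Phi$ meets $S$, hence meets $S_0$. So there are finitely many components.

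On an infinite component write $e_0\cdot(\pm\varepsilon_i\pm\varepsilon_j)=\pm t_i\pm t_j$. In type $A$ the $t_i$ are defined up to a common additive constant. Each index occurs in some element of $S$, and that element shares an index with an element of $S_0$. Hence the $t_i$ take finitely many values.

In type $D$, a non-zero value taken infinitely often would give a family of roots $\varepsilon_i+\varepsilon_j$ as in the claim. In type $A$, two different values taken infinitely often would give such a family of roots $\varepsilon_i-\varepsilon_j$. In both types we may thus take $t_i=0$ for all but finitely many $i$.

It follows that $|e_0\cdot c|\le C\|c\|$ on $V$, for some constant $C$. With $c=e_n-e_0$ this gives $D_n\le2C^2$. This contradicts unboundedness and proves the claim.

The classes $\rho_j-\theta\varphi$ have square $-2$ and are mutually orthogonal. They lie in the orthogonal complement of $e_0$ and $\varphi$, which is negative definite. By Bessel's inequality, applied to the projection of $E_p$ on this complement, $(\rho_j-\theta\varphi)\cdot E_p\to0$ for each $p$. So $\theta\varphi\cdot E_p$ is a limit of integers, hence an integer. These integers are square-summable, so almost all of them vanish. Since $\varphi\cdot e_{0,0}=\varphi\cdot e_{1,0}=1$, we conclude that $\theta\varphi\in\cZ$.

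We now rescale $\varphi$ to be a primitive nef class of $\cZ$, and set
\[
d=\varphi\cdot e_{m,n},
\]
a positive integer independent of $m$ and $n$. Choose a model $X$ with $\varphi\in\Pic X$. By Eq.~(\ref{dec}), $-K_X\cdot e_n=2+\sum_p\mu_p>0$, and in the limit $\omega(\varphi)\ge0$. The cases $\omega(\varphi)>0$ and $\omega(\varphi)=0$ lead to (R) and (P) respectively. They exclude each other by the uniqueness of $\varphi$.

\subsection{The Riccati case}

Let $\omega(\varphi)>0$. Then $h^0(\varphi)\ge2$ by Riemann-Roch. The moving part of $|\varphi|$ is nef and orthogonal to $\varphi$, so it is proportional to $\varphi$ and has square zero. It is therefore composed with a fibration $\lambda:X\to\PP^1$ with connected fibres. The general fibre has positive anticanonical degree, so it is rational. Its class is primitive, because such a fibration has a section, and hence equals $\varphi$.

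Thus $\dg{\lambda}{x_{m,n}}=d$ at every vertex, and $\lambda$ is the announced first integral. Each recurrence maps a rational level curve birationally onto the next one, that is, by a homography.

Contract $(-1)$-curves in the fibres until $X$ is a Hirzebruch surface, and use Eq.~(\ref{dec}) on this model. Since $\varphi-E_p$ is effective, $0\le\mu_p\le d$. We have $c_{m,n}=-\frac d2K_X+\kappa\varphi$ for some rational $\kappa$. The conditions $e_{m,n}^2=0$ and $\omega(e_{m,n})=2$ become $\sum\mu_p^2=2d^2+2d\kappa$ and $\sum\mu_p=4d+2\kappa-2$. Eliminating $\kappa$, we obtain
\begin{equation}\label{sum}
\sum_p\mu_p\,(d-\mu_p)=2d\,(d-1).
\end{equation}

A step is orthogonal to $\varphi$, so its component in $\Pic X$ is a multiple of $\varphi$. By Eq.~(\ref{roots}) it has one of the forms
\[
E_p-E_q,\qquad\quad \pm(\varphi-E_p-E_q).
\]
Each step thus changes exactly two multiplicities, each by one. Denoting by $\Delta\mu_p$ the total change between two vertices, we get
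\begin{equation}\label{lin}
2\,\dg{x_{m,n}}{x_{m+j,n+k}}=\sum_p(\Delta\mu_p)^2\le d\sum_p|\Delta\mu_p|\le2d\,(|j|+|k|).
\end{equation}

It remains to bound $d$, and we may assume $d\ge2$. Put $\nu_p=\min(\mu_p,d-\mu_p)$. The reflection in a step sends $(\mu_p,\mu_q)$ to $(\mu_q,\mu_p)$ or to $(d-\mu_q,d-\mu_p)$. In both cases it exchanges $\nu_p$ and $\nu_q$. The unordered list of non-zero $\nu_p$ is therefore the same at all vertices.

There is a point $p$ with $\mu_p(0,0)=0$ and $\mu_p(0,n)=d$ for some $n$. Otherwise the number of base points of $x_{0,n}$ would be bounded, and so would $D_n$, by the equality in Eq.~(\ref{lin}). For this $p$ and this $n$, we have $\mu_p(m,n)=\mu_p(m,0)+d\le d$, so $\mu_p(m,0)=0$ for all $m$. Hence $\mu_p$ depends on $n$ only, and it takes all the values $0,1,\dots,d$. In the same way there is a point $p'$ whose multiplicity depends on $m$ only and takes all these values. So each integer $\nu$ with $1\le\nu\le d/2$ occurs at least twice in the list.

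For odd $d$, take a step $b_n$ across which $\mu_p$ passes between $(d-1)/2$ and $(d+1)/2$. It does not change $\nu_p$, so the second point $q$ of this step also has $\nu_q=(d-1)/2$. Choose $a_m$ and $q'$ similarly for $p'$. No $b_n$ involves $p'$ and no $a_m$ involves $p$, and $q=q'$ would give $a_m\cdot b_n=\pm1$. The four points are thus distinct, and $(d-1)/2$ occurs at least four times.

Since $\sum_{\nu=1}^{d-1}\nu(d-\nu)=(d^3-d)/6$, Eq.~(\ref{sum}) yields
\[
2d(d-1)\ \ge\ \frac{d^3-d}{6}+\begin{cases} d^2/4& (d\text{ even}),\\ (d^2-1)/2& (d\text{ odd}).\end{cases}
\]
This fails for $d=9,10,11$, and for $d\ge12$ the first term on the right is already too large. Hence $d\le8$.

\subsection{The Painlev\'e case}

Let $\omega(\varphi)=0$. We first identify $\varphi$, by the minimisation argument familiar from~\cite{Gi,Ma}. Contract $(-1)$-curves orthogonal to $\varphi$ until none is left, and call $Y$ the resulting model.

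By Riemann-Roch, $K_Y+\varphi$ is effective or zero. It is orthogonal to the nef class $\varphi$, and so is each of its components $C$. Either $C$ is proportional to $\varphi$, or $C^2<0$ and $C$ is not a $(-1)$-curve. In both cases $K_Y\cdot C\ge0$. Hence $(K_Y+\varphi)^2\ge0$, and $K_Y+\varphi=k\varphi$ with an integer $k\ge0$. As $\varphi$ is effective and $K_Y$ is not, $k=0$. Thus
\[
\varphi=-K_Y .
\]
This class is effective, nef and of square zero, so $Y$ is a generalized Halphen surface. We recall from~\cite{Sa} that $Y$ is then a blow-up of $\PP^2$, and that $K_Y^\perp\subset\Pic Y$ is the root lattice $E_8^{(1)}$. Let $W$ be its Weyl group.

Use Eq.~(\ref{dec}) on $Y$. Then $\sum_p\mu_p=d-2$, so $d\ge2$. All steps lie in the negative semi-definite space $\varphi^\perp$ and have norm $\sqrt2$. The triangle inequality and Eq.~(\ref{orth}) give the bound $j^2+k^2$ on the degrees.

By Eq.~(\ref{roots}), a step is either a root of $E_8^{(1)}$ or of the form $k\varphi+E_p-E_q$. In the second case $1=kd+\mu_p-\mu_q$ with $|\mu_p-\mu_q|\le d-2$, which forces $k=0$. Such a step exchanges two base points, and its reflection acts trivially on $\Pic Y$. Consequently $c_{m,n}=\sigma_{m,n}\,c_{0,0}$ with $\sigma_{m,n}\in W$.

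Next we construct the changes of variables. Let $\ell\in\Pic Y$ be the class of a line. By Riemann-Roch, the images under $W$ of $\ell$ and of any $(-1)$-curve are effective. Since $\ell$ is nef, every image of $\ell$ is then non-negative on the $(-1)$-curves.

Start from $\sigma_{m,n}\ell$ and, as long as the class is negative on some $(-2)$-curve, reflect it in that curve. Each reflection subtracts an effective class and leaves an effective class, so the process stops. The final class $\ell_{m,n}$ is nef, because $Y$ has no other negative curves, and $\ell_{m,n}\cdot e_{m,n}\le\ell\cdot e_{0,0}$. For any class $e$ of the net,
\[
\Bigl\|\frac{\ell_{m,n}}3-\frac ed\Bigr\|^2=\frac{2\,\ell_{m,n}\cdot e}{3d}-\frac19 ,
\]
so the triangle inequality in $\varphi^\perp$ also bounds $\ell_{m,n}\cdot e_{m,n+1}$ uniformly.

On a rational surface with effective anticanonical class, a nef class $c$ with $\omega(c)\ge2$ has no base point and has $h^1(c)=0$~\cite[Theorem III.1]{Ha}. Hence $\ell_{m,n}$ defines a birational morphism $\pi_{m,n}:Y\to\PP^2$. In its coordinates, $x_{m,n}$ and $x_{m,n+1}$ have bounded degree. The two recurrences become $\pi_{m+1,n}\pi_{m,n}^{-1}$ and $\pi_{m,n+1}\pi_{m,n}^{-1}$, which lift to isomorphisms as claimed.

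Finally we bound $d$. In each direction consider the span of those steps which lie in $\Pic Y$. The images of these two spaces in $(K_Y^\perp/\Z\varphi)\otimes\R\simeq\R^8$ are orthogonal, so one of them has dimension at most 4. Say that it comes from the $n$ direction, and call $U$ the corresponding span. It is spanned by those roots $r_n$ of Eq.~(\ref{rn}) which lie in $\Pic Y$.

We have $\varphi\in U$. Otherwise $U$ would be negative definite, its reflections would generate a finite group, and $D_n\le c_{0,0}\cdot c_{0,n}$ would be bounded. A basis of $U$ chosen among the $r_n$ is therefore dependent modulo $\varphi$. A minimal dependent subset gives
\[
\sum_ik_i\,r_{n_i}=k\,\varphi ,
\]
with at most five coprime integers $k_i$ and an integer $k\ne0$. The product with $e_0$ gives $\sum k_i=kd$, so $d\le\sum|k_i|$.

Modulo $\varphi$ these roots generate an irreducible root lattice of rank at most 4, that is $A_1,\dots,A_4$ or $D_4$. The integer $|k_i|$ is the index of the sublattice generated by all the roots except $r_{n_i}$. Comparing determinants, the only proper root sublattice of finite index that can occur is $4A_1\subset D_4$, of index 2. If two of the $|k_i|$ were equal to 2, the two corresponding roots would be orthogonal to the other three. They would then be proportional modulo $\varphi$, against minimality. Hence $d\le6$, and the theorem is proved.

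Remark: If $\dg{x_{m,n}}{x_{m+j,n}}>\max(j^2,8|j|)$ for a single pair of vertices, the net is bounded in one direction. For two commuting autonomous maps, restrictions of this kind come from the description of centralisers in the Cremona group~\cite{Ca}. Here there is no such group of maps, and Eq.~(\ref{orth}) takes its place.

\section{Realising the three types}
\label{real}

The solutions given in~\cite{GRV} for $F_{\rm I},\dots,F_{\rm V}$ and $H_{\rm II}$ are bounded in both directions, and the one for $H_{\rm I}$ is periodic in $m$. The one for $H_{\rm III}^B$ has a first integral with $d=1$. We now give nets outside this list.

Three of the examples use a classical fact~\cite{Na,DO}. On a blow-up of $\PP^2$ or $\PP^1\times\PP^1$ at very general points, the Weyl group maps the class of a pencil of lines, or of a ruling, to fibre classes of fibrations by rational curves. An array of such classes with the products~(\ref{net}) therefore defines a net.

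\subsection{Type (B)}

Take {\em any} sequence $Q_m$, $m\in\Z$, of quadratic birational maps of the plane. Let $P_{m+1}=Q_m(P_m)$ be the general orbit, with the coordinates of $P_0$ as generators of $\cK$. Let $p_{m+1,n}=Q_m(p_{m,n})$, $n\in\Z$, be distinct particular orbits along which all the $Q_m$ are local isomorphisms. Very general initial points will do. Define
\begin{equation}\label{chord}
x_{m,n}=\text{slope of the line through } P_m \text{ and } p_{m,n}.
\end{equation}
Then $e_{m,n}=\ell_m-E_n$, where $\ell_m$ is the class of a line in the $m$-th plane and $E_n$ is the exceptional class of the $n$-th orbit. Therefore
\[
\dg{x_{m,n}}{x_{m',n'}}=\ell_m\cdot\ell_{m'}-\delta_{nn'} .
\]
Since $\ell_m\cdot\ell_{m'}$ is the degree of the map $P_m\mapsto P_{m'}$, conditions~(\ref{net}) hold. The net is bounded in the $n$ direction. Its recurrence in the $m$ direction is $Q_m$, written in the coordinates $(x_{m,0},x_{m,1})$. This use of the Cremona action on point sets is close to that of~\cite{AY}.

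By the Noether-Castelnuovo theorem, every birational map of the plane is a product of quadratic ones. {\em Every birational recurrence of order two, autonomous or not, is thus obtained from a net by sampling the index $m$.}

For instance, let $w_m$ be the general solution of the H\'enon recurrence $w_{m+1}+w_{m-1}=w_m^2+c$, and let $z_{m,n}$, $n\in\Z$, be distinct particular solutions. Then
\[
x_{m,n}=\frac{w_{m+1}-z_{m+1,n}}{w_m-z_{m,n}}
\]
is a net with $\dg{x_{0,0}}{x_{m,0}}=2^{|m|}-1$. So compatibility does not imply integrability when one direction is bounded.

Remark: In the normal form of $F_{\rm I}$, the solution found in~\cite{GRV} has period 3. With free homographies, this map admits four free functions. Take $\cK=\C(s,t)$ and
\[
x_{m,n}=\frac{(s-f_m)(t-\hat g_n)}{(t-g_m)(s-\hat f_n)},
\]
with generic $f,g,\hat f,\hat g$. The level curves are the $(1,1)$-curves through $p_m=(f_m,g_m)$ and $q_n=(\hat f_n,\hat g_n)$. The products are $2-\delta_{mm'}-\delta_{nn'}$, so this is a net. The map on the cell $(m,n)$ has four distinct singular points. They are the images in the $(x,y)$ plane of the lines $s=f_m$ and $t=g_m$, of the $(1,1)$-curve through $p_m,q_n,q_{n+1}$, and of the point $p_{m+1}$. Among the five maps of~\cite{ABS04}, only $F_{\rm I}$ has four.

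\subsection{Type (R)}

The case $d=1$ can be described completely. Call degree of $N\in PGL_2(\C(\lambda))$ the largest degree of its entries, written as coprime polynomials. If $\cK=\C(\lambda,x)$ and $N[x]$ denotes the homographic action, then $\dg{x}{N[x]}=\deg N$. Moreover, any two generators of $\cK$ over $\C(\lambda)$ are related by such an $N$. The nets with $\dg{\lambda}{x_{m,n}}=1$ for all $m,n$ are therefore exactly the systems
\[
x_{m+1,n}=L_{m,n}(\lambda)[x_{m,n}],\qquad x_{m,n+1}=M_{m,n}(\lambda)[x_{m,n}],
\]
where $L$ and $M$ have degree 1, the products $M_{m+1,n}L_{m,n}$ and $M_{m,n}L_{m,n}^{-1}$ have degree 2, and
\begin{equation}\label{zc}
M_{m+1,n}\,L_{m,n}=L_{m,n+1}\,M_{m,n}\qquad\text{in } PGL_2(\C(\lambda)).
\end{equation}
The compatibility condition is a Lax equation, and the first integral is its spectral parameter.

As an example we use the known Lax pair of the lattice modified KdV equation~\cite{NC}. With tilde and bar for the shifts in $m$ and $n$, and with $\alpha=\alpha_m$, $\beta=\beta_n$, take
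\[
L=\begin{pmatrix}\lambda w&-\alpha w\tilde w\\ \alpha&-\lambda\tilde w\end{pmatrix},\qquad
M=\begin{pmatrix}\lambda w&-\beta w\bar w\\ \beta&-\lambda\bar w\end{pmatrix}.
\]
Then
\[
\tilde ML=\tilde w\begin{pmatrix}\lambda^2w-\alpha\beta\tilde{\bar w}&\lambda\tilde w\,(\beta\tilde{\bar w}-\alpha w)\\ \lambda(\beta w-\alpha\tilde{\bar w})/\tilde w&\lambda^2\tilde{\bar w}-\alpha\beta w\end{pmatrix},
\]
and $\bar LM$ follows by exchanging $(\alpha,\tilde w)$ with $(\beta,\bar w)$. Eq.~(\ref{zc}) becomes
\[
\alpha\,(w\tilde w+\bar w\tilde{\bar w})=\beta\,(w\bar w+\tilde w\tilde{\bar w}).
\]

Let $w$ be any nowhere vanishing solution, and let the $\alpha_m^2$ and $\beta_n^2$ be non-zero and pairwise distinct. We have $\det L=w\tilde w(\alpha^2-\lambda^2)$, and similarly for $M$. In a product along a shortest lattice path, at most one factor is singular at any given $\lambda\in\PP^1$, and that factor is not zero. The degrees therefore add, and $\dg{x_{m,n}}{x_{m+j,n+k}}=|j|+|k|$. Every such solution of this quad equation gives a net of type (R).

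The value $d=8$ is attained. Blow up $\PP^1\times\PP^1$, with rulings $\varphi$ and $\varphi'$, at very general points. Let $e_{0,0}=4\varphi+8\varphi'-\sum\mu_pE_p$, with multiplicities
\[
(4,3,2,1),\qquad(4,3,2,1),\qquad 2 .
\]
Reflect in $\varphi'-E_p-E_q$ for the pairs of multiplicities $(4,4)$ and $(3,3)$, then in $\varphi-E_p-E_q$ for $(2,2)$ and $(2,1)$. This gives $\varphi+2\varphi'$ with four simple points, which two more reflections reduce to $\varphi$. So $e_{0,0}$ is in the Weyl orbit of a ruling.

Let $p_1,\dots,p_4$ be the points of the first group and $p_5$ a new point. Add successively the steps $\varphi-E_{p_1}-E_{p_i}$, $i=2,\dots,5$. Each has product 1 with the current class, and the multiplicities evolve as
\[
(4,3,2,1,0)\to(5,4,2,1,0)\to(6,4,3,1,0)\to(7,4,3,2,0)\to(8,4,3,2,1).
\]
Repeating with $p_2,\dots,p_5$ and another new point, and so on, defines $a_m$ for $m\ge0$. The second group, with its own new points, defines $b_n$ for $n\ge0$. Setting $e_{m,n}=e_{|m|,|n|}$ we get a net, unbounded in both directions, with $\varphi\cdot e_{m,n}=8$. By the uniqueness in section~\ref{inv}, it has $d=8$.

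\subsection{Type (P)}

We start from the cell equations
\begin{equation}\label{cell}
u+\frac1v=x+\frac1y,\qquad\quad \frac{\alpha_m\,v}{1-xv}+\frac{\beta_n\,y}{1+xy}=1,
\end{equation}
with $\alpha_m\beta_n\ne0$. In the variables $y'=\beta_n-1/y$, $v'=1/v-\alpha_m$ and $u'=\beta_n-\alpha_m-u$ they read
\[
u'=y'+\frac{\alpha_m\beta_n}{x-y'},\qquad v'=x+\frac{\alpha_m\beta_n}{x-y'},
\]
which is $F_{\rm V}$. At the vertex $x=x_{m,n}$ introduce
\begin{align*}
A_+&=\frac{\alpha_m}{1-x\,x_{m+1,n}},& A_-&=\frac{\alpha_{m-1}}{1-x\,x_{m-1,n}},\\
B_+&=\frac{\beta_n}{1+x\,x_{m,n+1}},& B_-&=\frac{\beta_{n-1}}{1+x\,x_{m,n-1}} .
\end{align*}
The four cells around this vertex give
\begin{align*}
A_+-B_+&=x+\alpha_m-\beta_n,& A_++B_-&=1/x,\\
A_--B_-&=x+\alpha_{m-1}-\beta_{n-1},& A_-+B_+&=1/x .
\end{align*}
The monodromy is trivial if and only if $\alpha_m-\beta_n=\alpha_{m-1}-\beta_{n-1}$. This holds at all vertices exactly when $\alpha_m=\alpha_0+m\eta$ and $\beta_n=\beta_0+n\eta$, for a constant $\eta$. The two recurrences are then
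\begin{equation}\label{adp}
A_++A_-=\frac1x+x+\alpha_m-\beta_n,\qquad B_++B_-=\frac1x-x-\alpha_m+\beta_n .
\end{equation}
Both are the alternate discrete Painlev\'e II equation. We obtained Eq.~(\ref{cell}) from the B\"acklund transformations of Painlev\'e III, for which Eq.~(\ref{adp}) gives the known contiguity relations~\cite{FGR,NSKGR}.

To confirm the type, fix $x_{m-1,n}$. By Eq.~(\ref{adp}), $A_+$ has three simple poles in $x$, two of them at $0$ and $\infty$. Hence $x_{m+1,n}=(1-\alpha_m/A_+)/x$ has degree 4, which means $a_{m-1}\cdot a_m=-2$. The class $a_m-a_{m-1}$ thus has square zero, and its product with $e_{m,n}$ is 2. The same holds for $b_n-b_{n-1}$. By Eq.~(\ref{orth}) and the Hodge index theorem, all these differences equal one class $\varphi$, and $\omega(\varphi)=0$. It follows that $\dg{x_{m,n}}{x_{m+j,n+k}}=j^2+k^2$. The net is of type (P), with $d=2$ and the largest growth that the theorem allows.

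The elliptic case occurs too. Let $Y$ be $\PP^1\times\PP^1$, with rulings $H$ and $H'$, blown up at eight very general points. Put $a=H+H'-E_1-\dots-E_4$ and $b=H'-H$, and take
\[
e_{m,n}=H+ma+nb-\tfrac12\,(m^2-m+n^2-n)\,K_Y .
\]
The steps $a-mK_Y$ and $b-nK_Y$ are roots of $E_8^{(1)}$ satisfying Eqs.~(\ref{roots}) and (\ref{orth}). So these classes lie in the Weyl orbit of $H$ and define a net, again with degrees $j^2+k^2$. Two consecutive reflections in either direction compose to a translation of $W$, which is an elliptic Painlev\'e equation~\cite{Sa}. A lattice of such variables, with their Miura relations, is described in~\cite{ORG}.

Finally, the value $d=6$ is attained. Let $Y$ be the blow-up of $\PP^2$ at nine very general points, numbered $0,\dots,8$. With two further very general points $p$ and $q$, put
\[
e=4\ell-2E_0-E_1-E_2-E_3-E_4-2E_p-2E_q .
\]
The quadratic map based at the three double points sends $e$ to a pencil of conics. Consider the two sets of five roots
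\begin{align*}
&\ell-E_1-E_2-E_3,&&\ell-E_0-E_4-E_8,&&E_i-E_{i+4}\quad(i=1,2,3),\\
&E_0-E_4,&&E_4-E_8,&&\ell-E_0-E_i-E_{i+4}\quad(i=1,2,3).
\end{align*}
Each line is a system of simple roots of type $D_4^{(1)}$, with the central node first and with null root $-K_Y$. The two lines are orthogonal, and all ten roots have product 1 with $e$.

In the two affine Weyl groups choose sequences $\sigma_m$ and $\sigma'_n$, each term obtained from the previous one by right multiplication by a simple reflection. Let each sequence pass through the powers of a non-trivial translation. Then $e_{m,n}=\sigma_m\sigma'_n\,e$ satisfies Eq.~(\ref{net}) and is unbounded in both directions. Its invariant class is $-K_Y$, and $d=-K_Y\cdot e=6$.

\section{Conclusion}

On the classes of level curves, every quadrirational cell of subclass [2:2] imposes the same linear relation. As a result the two lattice directions are orthogonal, and they can both be unbounded only if they share a fibration by rational curves or a generalized Halphen surface. The solvability found case by case in~\cite{GRV} is thus part of a general statement, in which Lax pairs and Painlev\'e equations also appear.

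We have not reduced the nets of type (B) to normal forms. By Eq.~(\ref{chord}), any such list would have to contain all birational recurrences of order two. Cells of subclasses [1:1] and [1:2], for which the linear relation fails, are not covered by our argument.

\begin{thebibliography}{99}

\bibitem{ABS03} V.E. Adler, A.I. Bobenko and Yu.B. Suris, Classification of integrable equations on quad-graphs. The consistency approach, Comm. Math. Phys. 233 (2003) 513--543.

\bibitem{ABS04} V.E. Adler, A.I. Bobenko and Yu.B. Suris, Geometry of Yang-Baxter maps: pencils of conics and quadrirational mappings, Comm. Anal. Geom. 12 (2004) 967--1007.

\bibitem{PSTV} V.G. Papageorgiou, Yu.B. Suris, A.G. Tongas and A.P. Veselov, On quadrirational Yang-Baxter maps, SIGMA 6 (2010) 033.

\bibitem{Sa} H. Sakai, Rational surfaces associated with affine root systems and geometry of the Painlev\'e equations, Comm. Math. Phys. 220 (2001) 165--229.

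\bibitem{Gi} M.H. Gizatullin, Rational $G$-surfaces, Izv. Akad. Nauk SSSR Ser. Mat. 44 (1980) 110--144.

\bibitem{DF} J. Diller and C. Favre, Dynamics of bimeromorphic maps of surfaces, Amer. J. Math. 123 (2001) 1135--1169.

\bibitem{Ma} T. Mase, Studies on spaces of initial conditions for nonautonomous mappings of the plane, arXiv:1702.05884.

\bibitem{At} J. Atkinson, Idempotent biquadratics, Yang-Baxter maps and birational representations of Coxeter groups, arXiv:1301.4613.

\bibitem{AY} J. Atkinson and Y. Yamada, Quadrirational Yang-Baxter maps and the elliptic Cremona system, arXiv:1804.01794.

\bibitem{GRV} B. Grammaticos, A. Ramani and C-M. Viallet, From Yang-Baxter maps to integrable quad maps and recurrences, arXiv:1206.1217.

\bibitem{Man} Yu.I. Manin, Cubic Forms, 2nd edition, North-Holland, 1986.

\bibitem{Ca} S. Cantat, Sur les groupes de transformations birationnelles des surfaces, Ann. of Math. 174 (2011) 299--340.

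\bibitem{BFJ} S. Boucksom, C. Favre and M. Jonsson, Degree growth of meromorphic surface maps, Duke Math. J. 141 (2008) 519--538.

\bibitem{LN} O. Loos and E. Neher, Locally finite root systems, Mem. Amer. Math. Soc. 171 (2004), no. 811.

\bibitem{Ha} B. Harbourne, Anticanonical rational surfaces, Trans. Amer. Math. Soc. 349 (1997) 1191--1208.

\bibitem{Na} M. Nagata, On rational surfaces II, Mem. Coll. Sci. Univ. Kyoto Ser. A 33 (1960) 271--293.

\bibitem{DO} I. Dolgachev and D. Ortland, Point sets in projective spaces and theta functions, Ast\'erisque 165 (1988).

\bibitem{NC} F.W. Nijhoff and H.W. Capel, The discrete Korteweg-de Vries equation, Acta Appl. Math. 39 (1995) 133--158.

\bibitem{FGR} A.S. Fokas, B. Grammaticos and A. Ramani, From continuous to discrete Painlev\'e equations, J. Math. Anal. Appl. 180 (1993) 342--360.

\bibitem{NSKGR} F.W. Nijhoff, J. Satsuma, K. Kajiwara, B. Grammaticos and A. Ramani, A study of the alternate discrete Painlev\'e II equation, Inverse Problems 12 (1996) 697--716.

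\bibitem{ORG} Y. Ohta, A. Ramani and B. Grammaticos, An affine Weyl group approach to the eight-parameter discrete Painlev\'e equation, J. Phys. A 34 (2001) 10523--10532.

\end{thebibliography}

\end{document}
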